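# Exact results for color fluctuation effects in proton-nucleus collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo studies show that color fluctuations broaden the distribution over the number $N$ of wounded nucleons and bias the selection of centrality. These studies assume a shape for the distribution $P(\sigma)$ of the interaction strength. We remove this assumption while keeping the finite range of the interaction. For the disk profile used in experimental analyses we separate $P(\sigma)$ exactly from the nuclear wave function, with arbitrary nucleon correlations, and prove that fluctuations can only increase each moment of $N$. For any decreasing, geometrically scaling profile and any nucleus we find the optimal lower bound on the strength selected by a convex centrality weight. For disks and independent nucleons with a log-concave density, such as the Woods-Saxon one, we prove that tightening a centrality cut shifts the whole distribution over $\sigma$ upward. The analogous statement for bins of fixed $N$ is false.

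## 1. Introduction

Analyses of proton-nucleus (pA) data rely on a model for the number of wounded nucleons. In the Glauber model the proton has the same cross section in every event. At collider energies, however, it crosses the nucleus in a frozen configuration whose cross section changes from event to event [1,2]. The resulting contribution to multiplicity fluctuations was identified in Ref. [3].

Alvioli and Strikman [4] included these color fluctuations in a Monte Carlo (MC) model with a finite interaction range and nucleon correlations. For two forms of $P(\sigma)$ they found that color fluctuations dominate the variance of $N$ at fixed impact parameter and enhance the large $N$ tail. They also found that central events contain stronger configurations than peripheral ones.

The approach has since been applied to hard triggers [5,6] and forward neutrons [7], and adopted by experiments [8,9]. Fluctuations of the target nucleons and other profiles were studied in Refs. [10,11]. To our knowledge, all results on the tail and on the selection effect at finite range are numerical and refer to a chosen $P(\sigma)$. This matters because forward diffraction constrains only a second moment, while central events probe the tail of $P(\sigma)$. The sensitivity to its shape was left as an open question in Ref. [5].

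Here we derive results valid for every $P(\sigma)$. Section 2 defines the model and gives the constraint from unitarity. Section 3 contains an exact formula for the distribution over $N$ and the resulting bounds on its fluctuations. Section 4 treats the selection of configurations, first for arbitrary nuclei and then for the standard centrality classes.

## 2. Fluctuations of the interaction strength

### 2.1. Constraints from diffraction and unitarity

A configuration with a purely absorptive amplitude $0\le\Gamma\le1$ has total and inelastic cross sections

$$\sigma_{tot}=2\int d\mathbf s\,\Gamma,\qquad \sigma=\int d\mathbf s\,(2\Gamma-\Gamma^2). \tag{1}$$

Let $P(\sigma)$ be the distribution of the inelastic one, with mean $\bar\sigma$ and variance $\omega\bar\sigma^2$. Forward diffraction measures instead the normalized variance $\omega_\sigma$ of $\sigma_{tot}$ [12]. Geometric scaling, assumed in Ref. [4], gives $\omega=\omega_\sigma$.

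Without scaling, Eq. (1) still implies $(\sigma_{tot}-\sigma)(2\sigma-\sigma_{tot})\ge0$. Put $\lambda=\bar\sigma/\bar\sigma_{tot}$ and $\Delta=(1-\lambda)(2\lambda-1)$. Averaging, and applying the Schwarz inequality to the covariance, gives $\Delta+3\lambda\sqrt{\omega\omega_\sigma}-\omega_\sigma-2\lambda^2\omega\ge0$. Equivalently,

$$\left|4\lambda\sqrt\omega-3\sqrt{\omega_\sigma}\right|\le\sqrt{\omega_\sigma+8\Delta}. \tag{2}$$

This is a second moment analogue of the Pumplin bound [13]. It forces $\omega>0$ when $\omega_\sigma>\Delta$, and hence whenever $\omega_\sigma>1/8$. The allowed range is wide: for $\lambda=0.75$ and $\omega_\sigma=0.2$ it extends from about $0.007$ to $0.66$. We therefore state all results in terms of $P(\sigma)$ and $\omega$.

### 2.2. Profile of the interaction

Given $\sigma$, the impact parameter $\mathbf b$ and the transverse positions $\mathbf s_j$ of the $A$ nucleons, each nucleon is wounded independently with probability $p_\sigma(\mathbf b-\mathbf s_j)$. We take

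$$p_\sigma(\mathbf s)=\int d\mathbf s'\,h(\mathbf s-\mathbf s')\,f(|\mathbf s'|/\sqrt\sigma),\qquad \int d\mathbf s\,p_\sigma=\sigma. \tag{3}$$

Here $0\le f\le1$ is nonincreasing, and $h$ is a fixed probability distribution which allows for a diffuse edge. The model of Ref. [4] has $h=\delta$ and $f=2\Gamma-\Gamma^2$ with a Gaussian $\Gamma$.

By a *disk* we mean that $f$ equals a constant $g\le1$ for $|\mathbf s'|<r=\sqrt{\sigma/\pi g}$ and vanishes outside. The black disk of Ref. [9] has $g=1$ and $h=\delta$.

Eq. (3) has a useful geometric form. Displace each $\mathbf s_j$ by an independent vector drawn from $h$, obtaining $\mathbf z_j$. Draw independent $\xi_j\ge0$ with ${\rm Prob}(\xi_j>x)=f(x)$. Then

$$N(\mathbf b)=\#\{j:\ |\mathbf b-\mathbf z_j|<\xi_j\sqrt\sigma\} \tag{4}$$

has the required distribution, and neither $\mathbf z_j$ nor $\xi_j$ depends on $\sigma$. For a disk, a nucleon is "active" with probability $g$ and then has radius $r$. Otherwise $\xi_j=0$. Unless stated otherwise, the joint density of the nucleons is arbitrary.

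Let $\sigma_N(\sigma)$ and $\Sigma_n(\sigma)$ be the cross sections for exactly $N$ and for at least $n$ wounded nucleons. A bar will denote the average over $P$. For a weight $W(N)$ with $W(0)=0$ define

$$F_W(\sigma)=\sum_N W(N)\,\sigma_N(\sigma),\qquad M_n(\sigma)=\sum_{m=1}^n\Sigma_m(\sigma)=\int d\mathbf b\,\langle\min(N,n)\rangle. \tag{5}$$

Write $x_+=\max(x,0)$ and $w_n=W(n+1)-2W(n)+W(n-1)$. Then $W(N)=W(1)N+\sum_{n\ge1}w_n(N-n)_+$. Since $\sum_NN\sigma_N=A\sigma$,

$$F_W(\sigma)=W(1)A\sigma+\sum_{n=1}^{A-1}w_n\,[A\sigma-M_n(\sigma)]. \tag{6}$$

The weight is convex when all $w_n\ge0$.

## 3. Gribov-Glauber predictions for fluctuations beyond the optical approximation

Consider a disk profile. Choose an active nucleon $j$ and a transverse unit vector $\mathbf e$ at random. The open disks with center $\mathbf z_j+t\mathbf e$ and radius $t$ all have $\mathbf z_j$ on the rim, and they are nested as $t$ grows. Let $t_n$ be the radius beyond which they contain at least $n$ other active nucleons, with $t_n=\infty$ if this never happens. Put $a_n=\pi g t_n^2$ and $a_0=0$. The distribution of $a_n$ does not involve $\sigma$.

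Apart from ties, which occupy zero area, $\min(N(\mathbf b),n)$ counts the active nucleons that lie within $r$ of $\mathbf b$ and have fewer than $n$ active nucleons closer to $\mathbf b$. For $\mathbf b=\mathbf z_j+t\mathbf e$ these conditions read $t<r$ and $t\le t_n$. Integrating in polar coordinates around $\mathbf z_j$, nucleon $j$ contributes the area $\pi\langle\min(r,t_n)^2\rangle_{\mathbf e}$. Summing over $j$ and averaging gives

$$M_n(\sigma)=A\,\langle\min(\sigma,a_n)\rangle. \tag{7}$$

For $n=1$ the concavity of this function is Kneser's lemma on parallel sets [14]. The nesting used above is the familiar star shape of higher order Voronoi regions.

Taking the difference $M_n-M_{n-1}$ and averaging over $P$, we obtain

$$\boxed{\ \bar\Sigma_n=A\int_0^\infty da\ {\rm Prob}(\sigma>a)\ {\rm Prob}(a_{n-1}\le a<a_n).\ } \tag{8}$$

The first factor describes the fluctuations of the projectile. The second contains all the nuclear structure, including correlations, clustering and deformation. Once it is known for a nucleus, the distribution over $N$ for any $P(\sigma)$ follows by one integration.

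By Eq. (7), $A\sigma-M_n=A\langle(\sigma-a_n)_+\rangle$ is convex in $\sigma$. Eq. (6) then shows that $F_W(\sigma)$ is convex for every convex $W$. Jensen's inequality gives

$$\bar F_W\ge F_W(\bar\sigma),\qquad \sigma^{pA}_{in}=\bar M_1\le M_1(\bar\sigma). \tag{9}$$

The right hand sides are the Glauber values. Dividing the two inequalities, we see that **every moment $\langle N^k\rangle$ with $k\ge1$ is at least as large as in the Glauber model, for any $P(\sigma)$ and any nucleus.** The same holds for any further mean preserving spread of $P$. In the optical limit this is a standard property of mixed distributions [15]. Eq. (7) extends it to finite range and correlated nucleons.

The variance of $P$ also limits the enhancement of the tail. Using $2x_+=|x|+x$ and the Schwarz inequality, as in Scarf's bound [16], we find for each $n$

$$A\langle(\bar\sigma-a_n)_+\rangle\le\sum_{N>n}(N-n)\bar\sigma_N\le\frac A2\left\langle\sqrt{\omega\bar\sigma^2+(a_n-\bar\sigma)^2}+\bar\sigma-a_n\right\rangle. \tag{10}$$

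Terms with $a_n=\infty$ contribute zero. All shapes of $P$ with given $\bar\sigma$ and $\omega$ lie in this band.

For the Gaussian amplitude $\Gamma=\gamma e^{-s^2/2B}$, with $B\propto\sigma$ and $\gamma\le1$, we can establish Eq. (9) for $W=N(N-1)$. A pair at transverse distance $d$ contributes to $F_W$ the overlap of two profiles. This is proportional to $B\,G(u)$, where $u=d^2/2B$ and

$$G(u)=2e^{-u/2}-\tfrac43\gamma e^{-2u/3}+\tfrac14\gamma^2e^{-u}.$$

With $y=\gamma e^{-u/6}$ we have $e^{u/2}G''\ge\frac12-\frac{16}{27}y+\frac14y^3>0$, because $y^3\ge3y-2$. Hence $\partial_B^2(BG)=u^2G''/B\ge0$. This proves the first inequality in Eq. (9) for this weight, again for any correlations.

We now return to disks and fix the impact parameter. Let $T$ be the nuclear thickness folded with $h$, normalized to $A$, and assume that it is radial and nonincreasing. The mean of $N$ at given $\sigma$ is

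$$\nu(b,r)=g\int_{|\mathbf s|<r}d\mathbf s\,T(\mathbf b+\mathbf s). \tag{11}$$

As in Refs. [3,4], the variance of $N$ is the sum of a color term $V_{col}={\rm Var}_P\,\nu$ and the mean variance at fixed $\sigma$, which we call $V_{pos}$. If the woundings of different nucleons at fixed $\sigma$ are not positively correlated, then $V_{pos}\le\bar\nu\le\bar\sigma T(0)$.

The derivative $\partial\nu/\partial\sigma$ is the average of $T$ over the rim of the disk. Let $m(b)$ be its minimum over $\sigma\le\sigma_c$, for any chosen $\sigma_c$. Writing $V_{col}=\frac12\langle[\nu(\sigma)-\nu(\sigma')]^2\rangle$ with independent $\sigma,\sigma'$, we get

$$\frac{V_{col}}{V_{pos}}\ge\frac{m(b)^2}{\bar\sigma\,T(0)}\,{\rm Var}_P\min(\sigma,\sigma_c). \tag{12}$$

As an example, take black disks at $b=0$ and any $P$ confined to $\sigma\le\sigma_c=4\bar\sigma$. In the interior of lead $T(b)\simeq2.12\,[1-(b/6.62\ {\rm fm})^2]^{1/2}\ {\rm fm}^{-2}$. The bound is then $11.8\,\omega$ for $\bar\sigma=70$ mb and $7.8\,\omega$ for $\bar\sigma=42$ mb. Color fluctuations thus dominate for all such $P$ once $\omega>0.09$ at the LHC and $\omega>0.13$ at RHIC.

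## 4. Effects of fluctuations on the selection of centrality

### 4.1. Average strength for an arbitrary nucleus

Events weighted with $W(N)\ge0$ have a distribution of strengths proportional to $P(\sigma)F_W(\sigma)$. We denote its mean by $\langle\sigma\rangle_W$. Minimum bias (MB) events correspond to $F_W=M_1$.

We first show that $M_n(\sigma)/\sigma$ is nonincreasing for every profile (3) and every nucleus. This includes the full MC model of Ref. [4]. Rescale lengths in Eq. (4) by $\sqrt\sigma$, so that the disks have fixed radii $\xi_j$ and centers $\mathbf x_j=\mathbf z_j/\sqrt\sigma$. It suffices to prove that $\int d\mathbf y\min(N,n)$ cannot decrease under $\mathbf x_j\to(1+\mu)\mathbf x_j$ with $\mu>0$. This is an inequality of the Kneser-Poulsen type. We give a direct proof using the power diagrams familiar from that problem [17].

Put $\Pi_j(\mathbf y)=|\mathbf y-\mathbf x_j|^2-\xi_j^2$. Let $U_j$ be the set where $\Pi_j<0$ and fewer than $n$ indices $i$ have $\Pi_i<\Pi_j$. Almost every point belongs to exactly $\min(N,n)$ of these sets. The translated set $U_j+\mu\mathbf x_j$ lies in the displaced disk $j$.

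Suppose that a point $\mathbf y$ belongs to $n+1$ translated sets. Among their indices choose the $j$ with the largest $Q_j=\Pi_j(\mathbf y)+\mu|\mathbf x_j|^2$. The centers are distinct with probability one, so each of the other $n$ indices satisfies

$$\Pi_i(\mathbf y-\mu\mathbf x_j)-\Pi_j(\mathbf y-\mu\mathbf x_j)=Q_i-Q_j-\mu|\mathbf x_i-\mathbf x_j|^2<0. \tag{13}$$

This contradicts $\mathbf y-\mu\mathbf x_j\in U_j$. The translated sets therefore cover each point at most $\min(N',n)$ times, where $N'$ refers to the displaced disks. Their total area is unchanged, which proves the claim.

By Eq. (6), $F_W(\sigma)/\sigma$ is then nondecreasing for convex $W$. The distribution $\sigma P(\sigma)/\bar\sigma$ has mean $\bar\sigma(1+\omega)$. Reweighting it by $F_W/\sigma$ can only raise this mean, and reweighting it by $M_1/\sigma$ can only lower it. Finally, $M_1(\sigma)$ itself is nondecreasing by Eq. (4). Hence

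$$\boxed{\ \langle\sigma\rangle_W\ \ge\ \bar\sigma(1+\omega)\ \ge\ \langle\sigma\rangle_{MB}\ \ge\ \bar\sigma\ } \tag{14}$$

for every nonnegative convex weight, for example $N^k$ or $(N-n)_+$.

The value $\bar\sigma(1+\omega)$ cannot be improved for any nucleus or weight. The first two inequalities become equalities when $P$ is concentrated at $0$ and $\bar\sigma(1+\omega)$, with probabilities $\omega/(1+\omega)$ and $1/(1+\omega)$.

### 4.2. Ordering of centrality cuts

Sharp cuts are not convex weights, and we need more assumptions to treat them. For the rest of Section 4 we take a disk profile and independent nucleons. We also assume that $T$ is radial and that $\ln T$ is concave.

Prékopa's theorem states that integrating a log-concave function over some variables leaves a log-concave function of the others [18]. Our assumption therefore covers Woods-Saxon, Gaussian and uniform spherical densities, with $h=\delta$ or any radial log-concave $h$.

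We will prove that

$$\boxed{\ \Sigma_{n'}(\sigma)/\Sigma_n(\sigma)\ \text{ is nondecreasing in }\sigma\text{ for all }n'>n\ge1.\ } \tag{15}$$

It is enough to consider a smooth positive $T$ for which $\kappa(\rho)=-d\ln T/d\rho$ is positive and nondecreasing at $\rho>0$. Folding with a narrow Gaussian achieves this, and it changes $\Sigma_n$ by at most $\sigma\int d\mathbf b\,|\delta T|\to0$.

A point on the rim of the disk lies at distance $\rho$ from the nuclear center, where $\rho^2=b^2+r^2-2brc$ and $c=\cos\theta$. From Eq. (11),

$$\partial_r\nu=gr\int d\theta\,T(\rho),\qquad \partial_b\nu=-gr\int d\theta\,c\,T(\rho). \tag{16}$$

Let $\langle\cdot\rangle_\theta$ be the angular average with weight $T(\rho)$, and put $C=\langle c\rangle_\theta$. Integration by parts in $\theta$ and differentiation in $b$ give, respectively,

$$C=br\left\langle\frac\kappa\rho(1-c^2)\right\rangle_\theta>0,\qquad \partial_bC=-\left\langle\frac\kappa\rho(c-C)(b-rc)\right\rangle_\theta.$$

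Combining these expressions,

$$\partial_b(bC)=\frac b2\left\langle\frac\kappa\rho\Big[(b+r)(1+C)(1-c)-(b-r)(1-C)(1+c)\Big]\right\rangle_\theta.$$

The triangle inequality $b-r\le\rho\le b+r$ now yields

$$\partial_b(bC)\ge b\,\langle\kappa\,(C-c)\rangle_\theta\ge0. \tag{17}$$

The last step holds because $\kappa$ is a nonincreasing function of $c$, so their covariance is not positive.

Let $S(\tau,r)=\pi\beta^2$ be the area of the region where $\nu>\tau$. When it is nonzero, $\nu(\beta,r)=\tau$, and Eq. (16) gives $\partial_r\ln\beta=1/[\beta\,C(\beta,r)]$. A higher level $\tau$ has a smaller $\beta$, so by Eq. (17) its relative growth rate is at least as large. For $\tau'>\tau$ and $r'>r$ this means

$$D(\tau,\tau')\equiv S(\tau',r')S(\tau,r)-S(\tau',r)S(\tau,r')\ge0. \tag{18}$$

If $S(\tau',r)=0$ the inequality is trivial.

At fixed $b$ and $r$, the variable $N$ is binomial with $A$ trials and probability $\nu/A$. Differentiating its tail with respect to $\nu$ gives

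$${\rm Prob}(N\ge n)=\int_0^\nu d\tau\,k_n(\tau),\qquad k_n(\tau)=\binom{A-1}{n-1}\Big(\frac\tau A\Big)^{n-1}\Big(1-\frac\tau A\Big)^{A-n}. \tag{19}$$

Thus $\Sigma_n=\int_0^Ad\tau\,k_nS$. The composition formula of total positivity [19], which follows here by multiplying out, reads

$$\Sigma_{n'}(r')\Sigma_n(r)-\Sigma_{n'}(r)\Sigma_n(r')=\int_{\tau<\tau'}d\tau\,d\tau'\,\big[k_{n'}(\tau')k_n(\tau)-k_{n'}(\tau)k_n(\tau')\big]D(\tau,\tau').$$

The bracket is nonnegative because $k_{n'}/k_n$ increases with $\tau$. This proves Eq. (15).

Experiments cut on an activity $E$ rather than on $N$. To include this we use a known closure property of such orderings [15], whose proof is short. Let $W$ be nondecreasing, with increments $d_n=W(n)-W(n-1)$. Summation by parts gives

$$\frac{\sum_{N\ge m}W(N)\sigma_N}{\sum_{N<m}W(N)\sigma_N}=\frac{W(m)+\sum_{n>m}d_n\Sigma_n/\Sigma_m}{\sum_{n<m}d_n(\Sigma_n/\Sigma_m-1)}. \tag{20}$$

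By Eq. (15) this ratio is nondecreasing in $\sigma$ for each $m$. The weighted distribution over $N$ therefore moves upward with $\sigma$. Consequently $F_{W'}/F_W$, the average of $W'/W$ over that distribution, is nondecreasing in $\sigma$ whenever $W'$ is $W$ times a nondecreasing function of $N$.

Now let $E$ depend on $\sigma$ only through $N$. For $E_2>E_1$ and $N\ge1$ take $W={\rm Prob}(E>E_1|N)$ and $W'={\rm Prob}(E>E_2|N)$. Both conditions hold if the ratio of the distributions of $E$ at $N+1$ and at $N$ increases with $E$. This includes sums of Poisson, gamma or negative binomial contributions from identical independent sources.

It follows that **tightening the cut multiplies the distribution over $\sigma$ by a nondecreasing function of $\sigma$, whatever $P(\sigma)$ is.** The class $E>E_1$ is the union of the classes $E_1<E\le E_2$ and $E>E_2$, so

$$\langle\sigma\rangle_{E_1<E\le E_2}\le\langle\sigma\rangle_{E>E_1}\le\langle\sigma\rangle_{E>E_2}. \tag{21}$$

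The same ordering holds for any increasing function of $\sigma$. Removing the lower cut orders the peripheral, minimum bias and central samples.

The size of the effect can also be bounded without knowing $P$. By Prékopa's theorem, Eq. (11) is log-concave in $(\mathbf b,r)$. The function $\tau k_n(\tau)$ is log-concave in $\ln\tau$, so the probability (19) is an increasing log-concave function of $\ln\nu$. It is therefore log-concave in $(\mathbf b,r)$, and integration over $\mathbf b$ shows that $\ln\Sigma_n$ is concave in $r$.

Since $\ln\Sigma_n$ is also increasing and $r\propto\sqrt\sigma$, it is concave in $\sigma$. Hence $1/\Sigma_n(\sigma)$ is convex. In the sample $N\ge n$ its average is at most $1/\bar\Sigma_n$, and Jensen's inequality gives

$$\Sigma_n\big(\langle\sigma\rangle_{N\ge n}\big)\ge\bar\Sigma_n. \tag{22}$$

The selected strength is thus at least the cross section that a Glauber model without fluctuations would need to reproduce the rate of that class.

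### 4.3. Fixed $N$ and hard triggers

The ordering of cuts does not extend to bins of fixed $N$. Take the log-concave thickness $T=T_0\min(1,e^{-(b^2-R^2)/L^2})$ in the limit of a large nucleus, where the optical and Poisson approximations become exact. Let $\mathcal P_N$ be the Poisson probabilities with mean $\nu_0=\sigma T_0$. Then

$$\sigma_N=\pi R^2\mathcal P_N+\frac{\pi L^2}N\sum_{M\ge N}\mathcal P_M,\qquad \frac{d\sigma_N}{d\ln\sigma}=\pi\mathcal P_N\left[R^2(N-\nu_0)+L^2\right]. \tag{23}$$

For a narrow $P$, to leading order, $\langle\sigma\rangle_N/\bar\sigma=1+\omega\,d\ln\sigma_N/d\ln\sigma$. With $R^2=5L^2$ and $\nu_0=15$, the derivative is $-3\times10^{-4}$ at $N=1$ and $-3.5$ at $N=10$. Events with ten wounded nucleons then contain weaker configurations than events with one. The weakness of the effect at $N=1$ was already noted in Ref. [4].

For a Gaussian nucleus, $R=0$, every $\sigma_N$ in Eq. (23) increases with $\sigma$. Even the most peripheral class then has $\langle\sigma\rangle>\bar\sigma$. In general, peripheral events select weak configurations only relative to the minimum bias average, and not relative to the free proton.

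Finally, suppose that each collision contains a hard process with probability $\sigma_{hard}(\sigma)/\sigma$. The hard yield per collision in the class $N\ge n$, normalized to its inclusive value, is

$$R_n=\frac{\bar\sigma}{\bar\sigma_{hard}}\left\langle\frac{\sigma_{hard}(\sigma)}\sigma\right\rangle_W,\qquad W=N\,\theta(N\ge n). \tag{24}$$

By Eq. (20), $R_n$ is nonincreasing from $R_1=1$ whenever $\sigma_{hard}/\sigma$ is nonincreasing. This includes a hard cross section that does not depend on the configuration. Evidence for small configurations at large $x_p$ must therefore rest on the size and $x_p$ dependence of the central suppression, as in Ref. [6], since its sign is the same without them.

## 5. Conclusions

The broadening and selection effects found numerically in Ref. [4] follow from exact relations valid for every $P(\sigma)$. For disks, Eq. (8) separates the projectile from an arbitrarily correlated nucleus, orders all moments of $N$, and bounds the tail in terms of $\omega$. The optimal selection bound (14) holds for all profiles (3) and all nuclei. For disks and independent nucleons with a log-concave density, centrality cuts order the full distributions over $\sigma$, although bins of fixed $N$ need not.

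We have not proved the ordering of sharp cuts for correlated nucleons or for the scaled Gaussian amplitude. For that amplitude our results are Eq. (14) and the enhancement of $\sum_NN(N-1)\sigma_N$.
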